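# Sharp locking law and Poisson phase slips of detuned oscillators under common noise of any intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slightly detuned phase oscillators driven by a common white or colored noise of arbitrary intensity, without averaging. We prove that two oscillators with detuning $\varepsilon$ are more than $\delta$ apart for a fraction of time at most $C\varepsilon/\delta$, and we find the sharp constant for $\varepsilon\ll\delta\ll1$. For any finite number of oscillators, the phase slips converge to independent Poisson processes, whose rates we identify. Slips can also run against the mean frequency difference, which the averaged theory forbids. For white noise we give a necessary and sufficient condition for such reverse slips.

PACS numbers: 05.45.Xt, 05.40.Ca

Uncoupled oscillators can be brought into step by a signal that they share. For a periodic signal the mechanism is resonance, and the locked oscillators acquire a single frequency [1]. A shared noise also synchronizes: weak white noise makes the in-phase state of identical limit cycle oscillators stable [2].

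Yoshimura, Davis, and Uchida [3] asked what survives of this effect under detuning. From a Fokker–Planck equation averaged over the oscillation, they found that the mean frequencies stay apart, while the fraction $\mu$ of time spent in lock tends to one as the ratio of detuning to noise intensity tends to zero. They called this nonresonant entrainment and expected it for other broadband signals too. Weak-noise theories have also produced power-law tails of the phase difference [4,5] and have been extended to colored noise [6]. Exponentially distributed intervals between slips were observed numerically in Ref. [7].

Rigorous Poisson limits are known for the stochastic sine equations [8], which have the form of the averaged model with sinusoidal response, and for random Schrödinger operators [9,10]. For general random circle maps there is an exact formula for differences of mean frequencies [11]. A bound on the probability of approximate synchrony was recently obtained for a double-well system [12].

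However, the theories in Refs. [3–6] are approximations for weak noise. The theorems in Refs. [8–10] concern phases derived from linear equations, with a monotone dependence on the parameter. To our knowledge, neither the sharp behavior of $\mu$ nor the law of the slips has been established for the unaveraged phase equation with a general response.

In this paper we determine both, at any noise intensity. The locking ratio is given by Eqs. (9) and (14), the joint law of the slips of $N$ oscillators by Eq. (18), and the criterion for reverse slips by Eq. (19). All but the last also hold for a class of colored signals, which proves the expectation of Ref. [3] for that class.

Consider the Stratonovich equations

$$\dot\phi_j=\omega+\varepsilon g_j(\xi,\phi_j)+Z(\phi_j)\,[s(\xi)+\eta(t)],\qquad j=1,\dots,N, \tag{1}$$

where $\omega,\varepsilon>0$ and $\eta$ is white Gaussian noise with $\langle\eta(t)\eta(t')\rangle=2D\delta(t-t')$. All coefficients are $C^\infty$. The response $Z$ is not constant, and we measure phases in units of its smallest period. We assume that the $g_j$ share this period. This is automatic for constant detunings, and whenever the smallest period of $Z$ is the full cycle.

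The colored signal $s(\xi)$ is generated by a diffusion $\xi$ on a compact connected manifold $M$ without boundary, independent of $\eta$. Its generator is $L_\xi=A_0+\frac12\sum_{k=1}^dA_k^2$, where the vector fields $A_1,\dots,A_d$ span every tangent space. Its stationary law is $m$. We assume that $s$ vanishes somewhere, as any signal of zero mean does.

We allow $D=0$, provided that at each point some derivative of $s$ of positive order is nonzero. An example is $s=\cos\xi$ with a diffusing phase $\xi$, which has a Lorentzian spectrum. The *white-noise case* of Ref. [3] is the one in which $M$ is a point, $s=0$, and $D>0$.

Averages refer to a stationary state of Eq. (1), with phases taken modulo 1, unless an initial condition is specified. Such a state exists by compactness, and our results hold whichever one is chosen for each $\varepsilon$. We write $\langle f;E\rangle$ for the average of $f$ times the indicator of $E$, and $\|\cdot\|$ for the distance to the nearest integer. Constants $C$ do not depend on $\varepsilon$ or $\delta$. The locking ratio is $\mu=\Pr(\|\phi_1-\phi_2\|\le\delta)$.

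We begin with one oscillator at $\varepsilon=0$. Its state $y=(\xi,\phi)$ lies in $Y=M\times\mathbb R/\mathbb Z$. The generator is $L=X_0+\frac12\sum_{k=1}^{d+1}X_k^2$, where

$$X_0=A_0+(\omega+sZ)\partial_\phi,\qquad X_k=A_k\ \ (1\le k\le d),\qquad X_{d+1}=\sqrt{2D}\,Z\partial_\phi .$$

We use two standard facts about operators $P=\pm X_0+\frac12\sum X_k^2+\sum a_kX_k+a_0$ built from arbitrary smooth vector fields and functions.

(i) Suppose the fields, including $X_0$, and their brackets span every tangent space. Then $f,Pf\in H^r_{\rm loc}$ implies $f\in H^{r+c}_{\rm loc}$, with a corresponding norm estimate and a Sobolev gain $c>0$ independent of $r$ [13].

(ii) A smooth solution $f\ge0$ of $Pf=0$ that vanishes at a point vanishes along every control path $\dot y=\pm X_0+\sum c_k(t)X_k$ from that point. Also, the support of a stationary law of a diffusion is invariant under its control paths [14].

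Our fields satisfy the hypothesis of (i). Where $Z=0$, the $\phi$ direction is supplied by $X_0$. Elsewhere it is supplied by $X_{d+1}$, or by a bracket with $\phi$ component $(A_{k_1}\cdots A_{k_l}s)Z$. Control paths from any point are dense in $Y$, because $\xi$ can be steered freely and $\phi$ rotates uniformly while $\xi$ is held at a zero of $s$.

Hence every stationary law has a smooth positive density, and so there is only one, $p$. The Fredholm alternative, which follows from (i), shows that $Lw=f$ has a smooth solution for every smooth $f$ with $\int f\,dp=0$.

The mean frequency is $\Omega=\int L\phi\,dp$. We can therefore find a function $Q=\phi+w(y)$ with

$$LQ=\Omega. \tag{2}$$

This is the mean-return-time phase [15]. Its increments are the analogue of the arc masses used in random circle dynamics [10,11].

We claim that $q=\partial_\phi Q$ is positive. Starting from $y$, we have $\langle\phi(t)\rangle-\Omega t=Q(y)-\langle w(y(t))\rangle$. The left side is nondecreasing in the initial phase, since the flow preserves order. The time average of the last term tends to a constant, so $q\ge0$. Differentiating Eq. (2) in $\phi$ gives an equation of the form $Pq=0$. Since $\int_0^1q\,d\phi=1$, fact (ii) gives $q>0$.

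We may thus use $x=Q(\xi,\phi)$ as the phase coordinate. With $y_j=(\xi,\phi_j)$, Eq. (1) becomes exactly the Itô equation

$$dx_j=[\Omega+\varepsilon b_j(y_j)]\,dt+\sigma(y_j)\cdot dW,\qquad b_j=qg_j,\quad \sigma_k=X_kQ, \tag{3}$$

where $W$ collects the Wiener processes behind $\xi$ and $\eta$.

The function $\sigma$ has no period shorter than that of $Z$:

$$\sigma(\xi,x+c)\equiv\sigma(\xi,x)\quad\Longrightarrow\quad c\in\mathbb Z. \tag{4}$$

Indeed, such a shift preserves $X_1,\dots,X_{d+1}$. It also preserves $X_0$, because $X_0x=\Omega-\frac12\sum X_k\sigma_k$. Write the shift as $\phi\mapsto\tilde\phi(\xi,\phi)$. Since it preserves the $A_k$, $\tilde\phi$ does not depend on $\xi$. Since it preserves $X_0$,

$$[\omega+sZ(\phi)]\,\tilde\phi'=\omega+sZ(\tilde\phi).$$

A zero of $s$ gives $\tilde\phi'=1$. Then $Z(\tilde\phi)=Z(\phi)$ follows from $X_{d+1}$ if $D>0$, and from a point with $s\ne0$ otherwise. So $\tilde\phi-\phi$ is an integer, and so is $c$.

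In particular $\sigma_x=\partial_x\sigma$ is not identically zero, and

$$\lambda=-\frac12\int|\sigma_x|^2dp<0,\qquad \lambda_*=\frac12\int_M\!\int_0^1|\sigma_x|^2\,dx\,m(d\xi)>0. \tag{5}$$

Here $\lambda$ is the Lyapunov exponent, whose sign is familiar for white noise [2,16]. The locking ratio will be governed by $\lambda_*$.

We now turn to a pair of oscillators. Put $\theta=x_1-x_2$, $y=y_2$, $\beta=b_1(y_1)-b_2(y_2)$, and $\Delta\sigma=\sigma(y_1)-\sigma(y_2)$. Then

$$d\theta=\varepsilon\beta\,dt+\Delta\sigma\cdot dW,\qquad|\Delta\sigma|\le C\|\theta\|. \tag{6}$$

By the occupation time formula, this bound forces both one-sided local times of $\theta$ at the integers to vanish. Consequently, kinks at the integers contribute nothing to Itô's formula, and the drift vanishes at almost every time at which $\theta$ is an integer [17].

Let $f$ be continuous, periodic, and zero near the integers. Let $U$ be a continuous periodic function with

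$$U'(\theta)=\int_0^\theta af(a)\,da-\int_\theta^1(1-a)f(a)\,da,\qquad 0<\theta<1 .$$

Since $U''=f$ away from the integers, stationarity of $U(\theta)$ gives

$$\tfrac12\langle f(\theta)|\Delta\sigma|^2\rangle=-\varepsilon\langle\beta U'(\theta)\rangle\le C\varepsilon\int_0^1|f|. \tag{7}$$

In particular,

$$\big\langle|\Delta\sigma|^2/\|\theta\|^2;\ \|\theta\|\ge\delta/2\big\rangle\le C\varepsilon/\delta. \tag{8}$$

To remove the weight in Eq. (8), start from $\theta(0)=\theta_0$ with $|\theta_0|\le\frac12$. The ratio $\rho=\theta/\theta_0$ obeys

$$d\rho=\kappa\beta\,dt+\rho\,\alpha(y,\theta_0\rho)\cdot dW,\qquad \alpha(y,\theta)=\int_0^1\sigma_x(\xi,x+a\theta)\,da,$$

with $\kappa=\varepsilon/\theta_0$. Treat $\kappa$ as an independent parameter, so that $\theta_0=0$ is allowed. The quantity

$$K_T=\Big\langle\int_0^T(1-2|\rho-1|)_+\,|\alpha|^2dt\Big\rangle$$

is continuous in $(y(0),\theta_0,\kappa,\varepsilon)$.

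At $\kappa=\varepsilon=0$ it is positive for some $T$. Otherwise the martingale $\rho$ has no quadratic variation before it leaves $(\frac12,\frac32)$, so $\rho\equiv1$ and $\alpha(y(t),\theta_0)\equiv0$. Averaging over time gives $\alpha(\cdot,\theta_0)\equiv0$, which contradicts Eq. (4). By compactness there are $T,c,\kappa_0>0$ such that $K_T\ge c$ for all initial data whenever $|\kappa|,\varepsilon\le\kappa_0$.

Suppose $\varepsilon/\kappa_0\le\delta<|\theta_0|$. The integrand of $K_T$ is at most $|\Delta\sigma|^2/\|\theta\|^2$, and it vanishes unless $\|\theta\|\ge\delta/2$. Averaging over the stationary initial state and using Eq. (8) gives $c\Pr(\|\theta\|>\delta)\le CT\varepsilon/\delta$. For $\delta<\varepsilon/\kappa_0$ a bound of this form is trivial. Since $q$ is bounded above and away from zero, we conclude that

$$\boxed{\,1-\mu\le C\varepsilon/\delta\quad\text{for all }\varepsilon,\delta>0.\,} \tag{9}$$

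This bound also covers the weak-noise regime of Ref. [3]. In the white-noise case Eq. (2) reads

$$\omega q+DZ(Zq)'=\Omega. \tag{10}$$

Its $H^l$ scalar product with $q$ gives, after integration by parts, $(\omega-C_lD)\|q\|_{H^l}^2\le\Omega=\omega+O(D)$. Hence, by Eq. (10), $q\to1$ and $\sigma/\sqrt D\to\sqrt2\,Z$ with all derivatives as $D\to0$. The compactness argument then applies to $K_T/D$, whose limit at $D=\kappa=\varepsilon=0$ is positive for $T=1/\omega$. Therefore $1-\mu\le C\varepsilon/(D\delta)$ with one constant for all small $D$.

To sharpen Eq. (9), we describe the locked state. Let $n_j$ be the integer nearest to $x_j-x_N$, and put $V_j^\varepsilon=(x_j-x_N-n_j)/\varepsilon$ and $y=y_N$. By Eq. (9), the laws of $V^\varepsilon$ are tight. With $n$ frozen, the coefficients of the equation for $(y,V^\varepsilon)$ grow at most linearly, uniformly in $\varepsilon$. They converge locally uniformly to those of

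$$dV_j=[b_j(y)-b_N(y)]\,dt+V_j\,\sigma_x(y)\cdot dW, \tag{11}$$

where $y$ has generator $L$.

Two solutions of Eq. (11) with the same $y$ approach each other with exponent $\lambda<0$. Its stationary law is therefore unique, and hence ergodic. It follows that on each bounded time interval, $(y,V^\varepsilon)$ converges in law to the stationary solution of Eq. (11), and $n$ is constant with probability tending to one. The remark after Eq. (6), applied to $V_i-V_j$, shows that almost surely $V_i=V_j$ implies $b_i(y)=b_j(y)$.

For $N=2$ write $V=V_1$ and $b=b_1-b_2$, and define

$$r_+=\langle b;\,V>0\rangle,\qquad r_-=-\langle b;\,V<0\rangle. \tag{12}$$

Then $r_+-r_-=\int b\,dp$. The mean frequencies differ by $\Omega_1-\Omega_2=\varepsilon\langle\beta\rangle=\varepsilon(r_+-r_-)+o(\varepsilon)$, in line with Ref. [11].

Suppose that the support of $f$ is at a distance much larger than $\varepsilon$ from the integers. With probability tending to one, $U'(\theta)$ then equals $U'(0+)$ or $U'(1-)$, according to the sign of $V^\varepsilon$. Equation (7) becomes

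$$\frac{\langle f(\theta)|\Delta\sigma|^2\rangle}{2\varepsilon}=\int_0^1f(a)\,[r_+(1-a)+r_-a]\,da+o\Big(\int_0^1|f|\Big). \tag{13}$$

In particular $r_\pm\ge0$.

Let $\psi\in(-\frac12,\frac12]$ represent $\phi_1-\phi_2$, and put $u=\ln(\psi/\delta)$ on the event $\psi>0$. Multiply the law of $(y,u)$ on this event by $\delta/\varepsilon$. By Eq. (9), the resulting measure gives mass at most $Ce^{-a}$ to $\{u>a\}$. Let $\nu$ be any vague limit point as $\delta\to0$ and $\varepsilon/\delta\to0$. On compact sets the generator of $(y,u)$ converges to

$$\hat L=L_\xi+\omega\partial_\phi+s\hat Z+D\hat Z^2,\qquad \hat Z=Z\partial_\phi+Z'\partial_u,$$

so $\nu$ solves the stationary Fokker–Planck equation of $\hat L$.

Both $\partial_\phi$ and $\hat Z$ preserve $e^{-u}d\phi\,du$. Write $\nu=h\,m(d\xi)\,e^{-u}d\phi\,du$. Then, in the sense of distributions,

$$\hat L^\dagger h=0,\qquad \hat L^\dagger=L_\xi^\dagger-\omega\partial_\phi-s\hat Z+D\hat Z^2,$$

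where $L_\xi^\dagger$ generates the time reversal of $\xi$. The mass of $h$ on the slabs $a\le u\le a+1$ is uniformly bounded.

We show that $h$ is constant, adapting the argument of Choquet and Deny [18]. It suffices to treat $h$ after convolution in $u$ with an arbitrary smooth bump. All the derivatives $\partial_u^lh$ then have bounded mass on slabs, and

$$(\hat L^\dagger+\partial_u^2)\,\partial_u^lh=\partial_u^{l+2}h .$$

The operator on the left satisfies the hypothesis of (i). Iterating (i) for all $l$ together shows that $h$ is smooth and bounded, as are all its derivatives.

Next consider the following control path from $(y,u)$. Move $\xi$ quickly to a zero of $s$ and let $\phi$ rotate, which leaves $u$ unchanged. At a fixed phase with $Z'\ne0$, insert a short stretch along $\hat Z$ if $D>0$, or a short stay of $\xi$ at a point with $s\neq0$ otherwise. Then resume the rotation and return to $y$. Thus $(y,u+a)$ is in the closure of the reachable set, for all $a$ in an interval independent of $(y,u)$.

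Fix such an $a$, and let $c$ be the supremum of $h(y,u+a)-h(y,u)$. Passing to a limit of translates in $u$, we obtain a bounded solution $h_\infty$ for which this supremum is attained at some $(y_0,0)$. By (ii) it is attained at every $(y_0,la)$, $l=0,1,\dots$. Then $h_\infty(y_0,la)-h_\infty(y_0,0)=lc$, which forces $c=0$. The infimum vanishes in the same way. So $h$ has an interval of periods and does not depend on $u$. Applying (ii) to $h-\min h$ shows that $h$ is constant.

To find the constant, take $f(\theta)=f_0(\theta/\delta)/\delta$ in Eq. (13), where $f_0$ has unit integral and compact support in $(0,\infty)$. Since $\theta/\delta\to qe^u$, the left side tends to

$$\frac h2\int f_0(qe^u)\,q^2e^{u}\,|\sigma_x|^2\,du\,d\phi\,m(d\xi)=h\lambda_* .$$

The right side tends to $r_+$, so $h=r_+/\lambda_*$ for every limit point. The bound $Ce^{-a}$ lets us integrate over $u>0$, and negative $\psi$ is treated in the same way. We obtain the sharp locking law: as $\delta\to0$ and $\varepsilon/\delta\to0$ at fixed noise,

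$$\boxed{\,\Pr(\pm\psi>\delta)=\frac\varepsilon\delta\Big[\frac{r_\pm}{\lambda_*}+o(1)\Big],\qquad 1-\mu=\frac\varepsilon\delta\Big[\frac{r_++r_-}{\lambda_*}+o(1)\Big].\,} \tag{14}$$

Tails of this kind are classical for random affine recursions [19]. Here the exponent is exactly one for every response and every noise in our class.

In the white-noise case, $\lambda_*=D\int(Zq)'(Z'+Zq'/q)\,d\phi$. By Eq. (10), the second term equals $\int(\Omega-\omega q)q'/q\,d\phi=0$. Hence

$$\lambda_*=-D\int_0^1ZZ''q\,d\phi. \tag{15}$$

We now determine the law of the slips for arbitrary $N$. Fix $\gamma\in\mathbb R^N$ with $\sum\gamma_j=0$, and put $F(n)=e^{i\gamma\cdot n}$. Define

$$H(x)=\int_0^1\prod_{j=1}^Ne_j(x_j+a)\,da,$$

where $e_j$ is the step function $e^{i\gamma_j\lfloor\cdot\rfloor}$ convolved with a standard mollifier supported in $[-\varepsilon^2,\varepsilon^2]$. This is a smoothed Lovász extension [20] of $F$. It is invariant under a common shift of the $x_j$, has bounded first derivatives, and satisfies $H(x+n)=F(n)H(x)$ for integer vectors $n$.

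By shift invariance, $\Omega$ drops out of Itô's formula for $H$, and the second-order term equals

$$-\frac14\sum_{i\ne j}|\sigma(y_i)-\sigma(y_j)|^2\,\partial_i\partial_jH .$$

Each mixed derivative is $O(\varepsilon^{-2})$ and vanishes unless $\|x_i-x_j\|\le2\varepsilon^2$. This term is therefore $O(\varepsilon^2)$ everywhere, even in the middle of a slip. Thus

$$dH=\varepsilon F(n)\Psi^\varepsilon dt+O(\varepsilon^2)\,dt+d(\text{martingale}),\qquad \Psi^\varepsilon=\sum_jb_j(y_j)\,(\partial_jH)(\varepsilon V^\varepsilon). \tag{16}$$

The process $\Psi^\varepsilon$ is bounded and stationary. Also $\langle|H(x)-F(n)|\rangle\to0$, by Eq. (9).

For a nonempty proper subset $S\subset\{1,\dots,N\}$ with indicator vector $1_S$, let

$$G_S(V)=\Big(\min_{i\in S}V_i-\max_{j\notin S}V_j\Big)_+ .$$

For fixed $V$ and small $\varepsilon$, the integrand of $H(\varepsilon V)$ before smoothing is piecewise constant. It equals $F(1_S)$ on an arc of length $\varepsilon G_S(V)$, and $1$ outside these arcs.

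Group the indices by equal values of the limit $V$. Within a group the $b_j(y)$ coincide almost surely, so only the derivative of $H$ along a rigid shift of each group matters in the limit. Such a shift merely changes the lengths of the two adjacent arcs, whatever the smoothing or the order within the group. Hence, jointly with $(y,V^\varepsilon)\to(y,V)$,

$$\Psi^\varepsilon\to\Psi=\sum_S\beta_S\,[F(1_S)-1].$$

Here $\beta_S=b_i(y)-b_j(y)$ if $G_S>0$, with $i$ and $j$ attaining the minimum and the maximum in $G_S$, and $\beta_S=0$ otherwise. We set

$$r_S=\langle\beta_S\rangle,\qquad\Lambda(\gamma)=\langle\Psi\rangle=\sum_Sr_S\,(e^{i\gamma\cdot1_S}-1). \tag{17}$$

Cut the time interval $[\tau_0/\varepsilon,\tau/\varepsilon]$ into blocks of length $T$. On each block, $n$ is constant with probability tending to one. By the ergodic theorem, the block average of $\Psi^\varepsilon$ tends to $\Lambda$ in mean as $\varepsilon\to0$ and then $T\to\infty$. By stationarity these estimates are the same for all blocks.

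Let $B$, with $|B|\le1$, be any function of the history up to $\tau_0/\varepsilon$. Equation (16) now shows that $\chi(\tau)=\langle B\,F(n(\tau/\varepsilon))\rangle$ satisfies

$$\chi(\tau)=\chi(\tau_0)+\Lambda\int_{\tau_0}^\tau\chi\,d\tau'+o(1),$$

uniformly in $B$ and for bounded $\tau$. Gronwall's inequality gives $\chi(\tau)=e^{\Lambda(\tau-\tau_0)}\chi(\tau_0)+o(1)$. Apply this successively to times $\tau_0<\dots<\tau_l$, and let $\Delta_kn=n(\tau_k/\varepsilon)-n(\tau_{k-1}/\varepsilon)$. For any vectors $\gamma^{(k)}$ with zero sum,

$$\boxed{\,\lim_{\varepsilon\to0}\Big\langle\prod_{k=1}^le^{i\gamma^{(k)}\cdot\Delta_kn}\Big\rangle=\prod_{k=1}^le^{(\tau_k-\tau_{k-1})\Lambda(\gamma^{(k)})}.\,} \tag{18}$$

In the limit, the increment $1_S$ (modulo a common shift) has probability $\tau r_S+O(\tau^2)$ over a short time $\tau$. So $r_S\ge0$, and Eq. (18) has the following meaning. *On the time scale $1/\varepsilon$, each group $S$ gains one period on the other oscillators at the events of a Poisson process of rate $\varepsilon r_S$, and these processes are independent.*

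No rapid back-and-forth slips are hidden in this limit. For any pair, define a slip as a passage of $\theta$ from the $\sqrt\varepsilon$-neighborhood of one integer to that of another. The distance of $\theta$ from a fixed integer has drift at most $C\varepsilon$. By the supermartingale maximal inequality, the conditional probability that a slip is followed by another within time $\tau/\varepsilon$ is at most $C(\sqrt\varepsilon+\tau)$.

The rescaled signed slip count is therefore tight in the Skorokhod topology. By Eq. (9), its finite-dimensional limits are given by Eq. (18). Hence the slip times and directions themselves converge.

For $N=2$, the forward and reverse slip rates are $\varepsilon r_+$ and $\varepsilon r_-$. Equation (14) thus says that the unlocked fraction of time is the total slip rate divided by $\lambda_*\delta$.

If $g_1>\dots>g_N$ everywhere, then $V_1>\dots>V_N$, because Eq. (11) for each neighboring difference has a positive source. Only the groups $S=\{1,\dots,j\}$ then slip. The $N-1$ neighboring pairs slip independently, at the rates $\Omega_j-\Omega_{j+1}$ to leading order, although one signal drives them all.

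It remains to decide when $r_->0$. We first show that this holds exactly when the stationary $V$ is unbounded below. If $V$ is bounded below, its negative part $V_-$ is a bounded stationary process. Its mean drift, which is $r_-$, must then vanish.

For the converse, choose $w\ge0$ with $Lw=\frac12|\sigma_x|^2+\lambda$. The drift of $\ln|V|+w$ is $\lambda+b/V$. This is at most $\lambda/2$ when $V\le-c_1$, for a suitable $c_1\ge1$. Put

$$\Phi=\big(|V|-c_2[\ln|V|+w]-2c_1\big)_+\quad\text{for }V\le-c_1,$$

and $\Phi=0$ otherwise, where $c_2=2(1+\max|b|)/|\lambda|$. Then $\Phi\le V_-$, and $\Phi>0$ on some half-line $V<-c_0$. By Tanaka's formula, $\Phi$ is a submartingale with drift at least $1$ wherever it is positive. For the solution with $V(0)=0$ and stationary $y$,

$$\int_0^T\Pr(V(t)<-c_0)\,dt\le\langle V_-(T)\rangle=-\int_0^T\langle b;\,V(t)<0\rangle\,dt .$$

Dividing by $T$ and letting $T\to\infty$ gives $r_-\ge\Pr(V<-c_0)$ in the stationary state. This proves the converse.

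Now take the white-noise case, and suppose that $Z$ has finitely many zeros. With $g=g_1-g_2$, the variable $v=V/q$ obeys $\dot v=g+Z'v\eta$. On a connected component $\mathcal A$ of $\{Z\ne0\}$, the ratio $c=\omega v/Z$ satisfies

$$\dot c=\omega\,(g-cZ')/Z,$$

whatever control replaces $\eta$. Strong controls move $\phi$ anywhere in $\mathcal A$ with an arbitrarily small change of $c$. By (ii), the part of the stationary support over $\mathcal A$ is thus the product of $\mathcal A$ and a closed set of values of $c$.

If $v$ is bounded below, this set has an extreme element $c_{\mathcal A}$: its minimum if $Z>0$ on $\mathcal A$, and its maximum if $Z<0$. Invariance of the support requires $g\ge c_{\mathcal A}Z'$ on $\mathcal A$.

Conversely, suppose that such constants exist on all components. The function $c_{\mathcal A}Z/\omega$ is continuous, with kinks only at zeros of $Z$, where $\phi$ has no local time. So $v-c_{\mathcal A}Z/\omega$ obeys the same linear equation as $v$, with the nonnegative source $g-c_{\mathcal A}Z'$. Since $\lambda<0$, it is nonnegative in the stationary state, and $v$ is bounded below. For every $D>0$ we have proved that

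$$\boxed{\,r_-=0\iff\text{on each component }\mathcal A\text{ of }\{Z\ne0\},\ \ g\ge c_{\mathcal A}Z'\text{ for some constant }c_{\mathcal A}.\,} \tag{19}$$

In particular, reverse slips occur at a rate proportional to $\varepsilon$ if $g<0$ at a single critical point of $Z$ with $Z\neq0$. The averaged equation of Ref. [3] retains only the mean of $g$, and it allows no reverse slips when that mean is positive.

To illustrate these results, we evaluate them for the example simulated in Ref. [3],

$$\dot\phi_j=\omega_j+\sin(\phi_j)\,\eta(t),\qquad j=1,2,$$

with phases, frequencies, and $\delta$ now measured in radians. On $0<\phi<\pi$ put $\zeta=-\cot\phi$, so that $Z=(1+\zeta^2)^{-1/2}$ and $d\phi=Z^2d\zeta$. The other half of the circle is equivalent. Equation (10) becomes $(\omega+D\partial_\zeta)(Zq)=\Omega Z$, whose bounded solution is

$$Zq=\frac\Omega D\int_0^\infty e^{-zt}Z(\zeta-t)\,dt,\qquad z=\frac\omega D .$$

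Let $R(t)=\int Z(\zeta)Z(\zeta-t)\,d\zeta$ and $I(z)=\int_0^\infty e^{-zt}R(t)\,dt$. Replacing $1+\zeta^2$ by $a^2+\zeta^2$ in $Z$ turns $R(t)$ into $R(t/a)/a$. Differentiating at $a=1$ gives $\int Z(\zeta)^3Z(\zeta-t)\,d\zeta=(tR)'/2$. The unit mean of $q$ and Eq. (15) then yield

$$\Omega=\frac{\pi D}{I(z)},\qquad\lambda_*=-\frac{\omega I'(z)}{2I(z)} .$$

These functions are known from the random-mass Dirac equation, as its integrated density of states and inverse localization length up to normalization [21].

For constant detuning the slips run in one direction, and the frequency difference is $|\omega_1-\omega_2|\,\partial\Omega/\partial\omega$ to first order. Equation (14) reduces to

$$1-\mu\sim\frac{2\pi\,|\omega_1-\omega_2|}{\omega\,I(\omega/D)\,\delta}. \tag{20}$$

The right side decreases strictly with $D$. We have $R=\pi(1-t^2/16+\cdots)$ for small $t$ and $R\sim4\ln t/t$ for large $t$. The coefficient of $|\omega_1-\omega_2|/\delta$ in Eq. (20) therefore behaves as $2/D$ for weak noise, but only as $\pi/[\omega\ln^2(D/\omega)]$ for strong noise. Also,

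$$\partial\Omega/\partial\omega=1-D^2/(8\omega^2)+O(D^4/\omega^4),$$

so the independence of the frequency difference from $D$ found in Ref. [3] holds only to first order in $D$.

With the same response and $g=1+2\cos2\phi$, the first oscillator is the faster one under weak noise. Yet $g(\pi/2)<0$, so by Eq. (19) it also loses whole cycles at a rate proportional to $\varepsilon$.

In conclusion, we have proved that nonresonant entrainment occurs in Eq. (1) at every noise intensity, for white noise and for signals generated by a diffusion on a compact manifold. We have found the sharp unlocked fraction of time, the Poisson law of the slips of any finite population, and, for white noise, the condition for reverse slips. These results concern the phase equation. Their use for a given limit cycle oscillator depends on the accuracy of the phase reduction, and we have not treated amplitude corrections [22].

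---

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] J. Teramae and D. Tanaka, Phys. Rev. Lett. **93**, 204103 (2004).

[3] K. Yoshimura, P. Davis, and A. Uchida, arXiv:0705.4520; Prog. Theor. Phys. **120**, 621 (2008).

[4] D. S. Goldobin and A. Pikovsky, Phys. Rev. E **71**, 045201 (2005).

[5] D. S. Goldobin and A. V. Dolmatova, arXiv:1809.09381.

[6] W. Kurebayashi, K. Fujiwara, and T. Ikeguchi, arXiv:1402.1839.

[7] A. V. Dolmatova, D. S. Goldobin, and A. Pikovsky, arXiv:1709.08058.

[8] R. Allez and L. Dumaz, arXiv:1407.5402.

[9] S. Kotani and F. Nakano, arXiv:1605.02416.

[10] Y. Han, arXiv:2610.21268.

[11] P. Duarte, A. Gorodetski, and V. Kleptsyn, arXiv:2512.00195.

[12] S. Koo, J. G. Lee, and H. Shim, arXiv:2611.20256.

[13] L. Hörmander, Acta Math. **119**, 147 (1967).

[14] D. W. Stroock and S. R. S. Varadhan, in *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. 3 (1972), p. 333.

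[15] J. T. C. Schwabedal and A. Pikovsky, Phys. Rev. Lett. **110**, 204102 (2013); A. Cao, B. Lindner, and P. J. Thomas, arXiv:1908.00487.

[16] P. H. Baxendale, Probab. Theory Relat. Fields **81**, 521 (1989).

[17] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chap. VI, Sec. 1.

[18] G. Choquet and J. Deny, C. R. Acad. Sci. Paris **250**, 799 (1960).

[19] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991). For the link between unbounded support and a positive tail constant in that setting, see D. Buraczewski, E. Damek, and T. Mikosch, *Stochastic Models with Power-Law Tails* (Springer, 2016).

[20] L. Lovász, in *Mathematical Programming: The State of the Art* (Springer, 1983), p. 235.

[21] A. A. Ovchinnikov and N. S. Erikhman, Sov. Phys. JETP **46**, 340 (1977); J.-P. Bouchaud, A. Comtet, A. Georges, and P. Le Doussal, Ann. Phys. (N.Y.) **201**, 285 (1990).

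[22] K. Yoshimura and K. Arai, Phys. Rev. Lett. **101**, 154101 (2008).
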